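# Iterated Cuntz–Pimsner algebras without local convexity, and higher-rank graphs whose K-theory depends on the factorisation rules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fletcher proved that the C\*-algebra of a locally convex, finitely aligned $k$-graph is an iterated Cuntz–Pimsner algebra. We extend this theorem to all finitely aligned $k$-graphs, and to all compactly aligned product systems over $\mathbb N^k$. We define local convexity for product systems and show that it makes the intermediate algebras those of the coordinate subsystems. For compact left actions it is also necessary for this. We then use the iteration to construct, for every $k\ge3$, two finite $k$-graphs with the same skeleton and different K-theory. The groupoid of one of them fails Matui's HK conjecture.

## 1. Introduction

### Previous results

For a $k$-graph $\Lambda$ and $F\subseteq[k]=\{1,\dots,k\}$, let $\Lambda_F$ consist of the paths whose degree is supported in $F$.

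Fletcher [F1] proved that if $\Lambda$ is finitely aligned and **locally convex**, then $C^*(\Lambda)$ is the Cuntz–Pimsner algebra of a correspondence over $C^*(\Lambda_{[k]\setminus\{i\}})$. This extended a result of Kumjian, Pask and Sims [KPS]. He also showed that without local convexity there may be no canonical map $C^*(\Lambda_F)\to C^*(\Lambda)$.

For product systems over $\mathbb N^k$, the corresponding theorem is known when the left actions are **injective and by compact operators** [F2, Theorem 5.20], following Deaconu [Dea]. The recent treatment by Deaconu, Eryüzlü Paulovicks, Kaliszewski and Quigg [DEKQ] keeps both hypotheses. In [F1, §1], Fletcher proposed removing them by finding a notion of local convexity for product systems.

Fletcher's motivation was to compute K-theory from graphical data. For row-finite $k$-graphs without sources and $k\le2$, the K-groups depend only on the adjacency matrices [Ev]. Farsi, Kumjian, Pask and Sims [FKPS] showed that the homology of the path groupoid $\mathcal G_\Lambda$ depends only on these matrices for every $k$. They verified Matui's HK conjecture
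$$K_n(C^*(\Lambda))\cong\bigoplus_{j\ge0}H_{n+2j}(\mathcal G_\Lambda)\qquad(n=0,1)$$
for $k\le2$, and left general $k\ge3$ open. Counterexamples to HK are known for other groupoids [Sc, Dee]; see [Ma] for a recent account. To my knowledge, none was known for $k$-graphs, and it was not known whether the K-theory of such a graph can depend on its factorisation rules.

### New results

A product of subspaces of a C\*-algebra always means the closed linear span of the products. For a correspondence $Y$ with left action $\phi$, write $J_Y=\phi^{-1}(\mathcal K(Y))\cap(\ker\phi)^\perp$ for Katsura's ideal. Write $\mathcal O(J,Y)$ for the relative Cuntz–Pimsner algebra, so that $\mathcal O_Y=\mathcal O(J_Y,Y)$ and $\mathcal T_Y=\mathcal O(0,Y)$.

Let $X$ be a compactly aligned product system over $\mathbb N^k$, with coefficient algebra $A$ and left actions $\phi_n$. Regard $X$ as a subset of its Cuntz–Nica–Pimsner algebra $\mathcal{NO}_X$, and let $X^F$ be its restriction to $\mathbb N^F$. For $i\notin F$ put
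$$B_F=C^*(X^F)\subseteq\mathcal{NO}_X,\qquad Y_{F,i}=X_{e_i}B_F,\qquad J_{F,i}=B_F\cap Y_{F,i}Y_{F,i}^*.$$
For $G\subseteq[k]$ put $I_G=\bigcap_{l\in G}\ker\phi_{e_l}$, with $I_\emptyset=A$.

**Definition.** $X$ is *locally convex* if $I_G^\perp X_{e_j}I_G=0$ for all $G\subseteq[k]$ and $j\notin G$.

This holds whenever the left actions are injective. It is related to the invariance conditions on ideals used by Dor-On and Kakariadis [DK].

**Theorem A.** *Let $X$ be any compactly aligned product system over $\mathbb N^k$.*

1. *$Y_{F,i}$ is a correspondence over $B_F$, we have $J_{F,i}\subseteq J_{Y_{F,i}}$, and $B_{F\cup\{i\}}\cong\mathcal O(J_{F,i},Y_{F,i})$.*
2. *If $F=[k]\setminus\{i\}$, then $J_{F,i}=J_{Y_{F,i}}$. Hence $\mathcal{NO}_X\cong\mathcal O_{Y_{F,i}}$.*
3. *Consider the following conditions:*
   - (a) *$X$ is locally convex;*
   - (b) *$B_F\cong\mathcal{NO}_{X^F}$ canonically, for all $F$;*
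   - (c) *$J_{F,i}=J_{Y_{F,i}}$ for all $F$ and $i\notin F$.*

   *Then (a) ⇒ (b) ⇔ (c). If all left actions are by compact operators, the three conditions are equivalent.*
4. *Put $\hat A=C^*(A,X_{e_1}X_{e_1}^*,\dots,X_{e_k}X_{e_k}^*)$ and $\hat B_F=C^*(\hat A,B_F)$. For all $i\notin F$, the algebra $\hat B_{F\cup\{i\}}$ is the Cuntz–Pimsner algebra of the $\hat B_F$-correspondence $X_{e_i}\hat B_F$. Thus $\mathcal{NO}_X$ is always a $k$-fold iterated Cuntz–Pimsner algebra over $\hat A$.*

For graphs these objects can be described explicitly. We use the notation of [RSY, F1]. In particular, $\mathrm{FE}(\Lambda)$ is the collection of finite exhaustive sets $E\subseteq v\Lambda\setminus\{v\}$, $v\in\Lambda^0$. For finite $E\subseteq v\Lambda$ put
$$\Delta_v^E=s_v\prod_{\lambda\in E}(s_v-s_\lambda s_\lambda^*).$$
For $\mathcal E\subseteq \mathrm{FE}(\Lambda)$, the relative Cuntz–Krieger algebra $C^*(\Lambda;\mathcal E)$ is universal for Toeplitz–Cuntz–Krieger families with $\Delta_v^E=0$ for all $E\in\mathcal E$.

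**Theorem B.** *Let $\Lambda$ be any finitely aligned $k$-graph and $X$ its product system, so that $\mathcal{NO}_X=C^*(\Lambda)$.*

1. *$B_F\cong C^*(\Lambda_F;\mathcal E_F)$, where $\mathcal E_F=\{E\in\mathrm{FE}(\Lambda):E\subseteq\Lambda_F\}$. For $F=[k]\setminus\{i\}$, the algebra $C^*(\Lambda)$ is the Cuntz–Pimsner algebra of $Y_{F,i}$ over this algebra.*
2. *The ideal $J_{F,i}$ is generated by the projections $\Delta_v^E$, where $E\subseteq v\Lambda_F$ is a finite, possibly empty, set of edges such that $E\cup S$ is exhaustive in $\Lambda$ for some finite $S\subseteq v\Lambda^{e_i}$.*
3. *$B_F\cong C^*(\Lambda_F)$ canonically if and only if $\mathrm{FE}(\Lambda_F)\subseteq\mathrm{FE}(\Lambda)$. Also, $X$ is locally convex if and only if $\Lambda$ is.*
4. *$C^*(\Lambda)$ is a $k$-fold iterated Cuntz–Pimsner algebra over the commutative algebra generated by the vertex projections and the range projections of edges.*

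Fletcher's main theorem is the locally convex case of Theorem B. Our last theorem shows that the iteration cannot lead to a K-theory formula in terms of adjacency matrices.

**Theorem C.**

1. *There are two 3-graphs with two vertices, no sources and the same finite skeleton, whose C\*-algebras have $K_0$-groups $\mathbb Z^4$ and $\mathbb Z^4\oplus(\mathbb Z/2)^2$. For the first, the canonical map $H_0\to K_0$ is not injective.*
2. *For every $k\ge3$ there are $k$-graphs $\Lambda,\Lambda'$ with two vertices, no sources and the same finite skeleton, whose C\*-algebras are unital Kirchberg algebras, such that $K_0(C^*(\Lambda))$ has an element of order $4$, while*
$$2K_*(C^*(\Lambda'))=0\qquad\text{and}\qquad 2H_*(\mathcal G_\Lambda)=0.$$
*In particular, the HK conjecture fails for $\mathcal G_\Lambda$.*

## 2. Recognising Cuntz–Pimsner algebras

We say that an ideal *meets* a subalgebra if their intersection is nonzero. We use two results of Katsura.

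**(K1)** Let $(\pi,t)$ be an injective representation of a correspondence $Y$ that admits a gauge action, and let $J=\pi^{-1}(t(Y)t(Y)^*)$. Then $J\subseteq J_Y$ and $C^*(\pi,t)\cong\mathcal O(J,Y)$ canonically [Ka1, Proposition 3.3], [Ka2, Corollary 11.8].

**(K2)** The coefficient algebra embeds in $\mathcal O_Y$, and every nonzero gauge-invariant ideal of $\mathcal O_Y$ meets it [Ka1, Proposition 4.11, Theorem 6.4].

**Proposition 2.1.** *Let a C\*-algebra $C$ be generated by a C\*-subalgebra $B$ and a closed subspace $Y$ with $BY\subseteq Y$, $YB\subseteq Y$ and $Y^*Y\subseteq B$. Suppose that $C$ has a circle action that fixes $B$ and acts on $Y$ by $y\mapsto zy$. Put $J=B\cap YY^*$. Then $J\subseteq J_Y$ and $C\cong\mathcal O(J,Y)$.*

*Moreover, $J=J_Y$ in each of the following cases.*

- (i) *Some group of automorphisms of $C$ preserves $B$ and $Y$, and every nonzero ideal invariant under this group meets $B$.*
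- (ii) *$B$ contains an approximate identity of $YY^*$.*

*Proof.* The first assertion is (K1). For $b\in J_Y$, let $c(b)$ be the unique element of $YY^*\cong\mathcal K(Y)$ with $c(b)y=by$ for all $y\in Y$. It suffices to prove that $b=c(b)$.

(i) The elements $b-c(b)$, $b\in J_Y$, generate the kernel of the quotient map $C\cong\mathcal O(J,Y)\to\mathcal O_Y$. An automorphism preserving $B$ and $Y$ preserves $J_Y$ and commutes with $c$, so this kernel is invariant. By (K2) it does not meet $B$. Hence it is zero.

(ii) Let $(u_\lambda)$ be the approximate identity. Then $bu_\lambda=c(b)u_\lambda\to c(b)$, so $c(b)\in B\cap YY^*\subseteq J_Y$. Thus $b-c(b)\in J_Y\cap\ker\phi=0$. ∎

## 3. Proof of Theorem A

We recall the definition of $\mathcal{NO}_X$ from [SY]. For $p\le r$ and $T\in\mathcal K(X_p)$, let $\iota_p^r(T)=T\otimes1\in\mathcal L(X_r)$, with $\iota_0^r=\phi_r$. For a finitely supported family $T_p\in\mathcal K(X_p)$, put $T^{(r)}=\sum_{p\le r}\iota_p^r(T_p)$. Call the family *null* if there is $s_0$ such that
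$$T^{(r)}\big(X_rI_{\operatorname{supp}(s-r)}\big)=0\qquad\text{whenever } s\ge s_0\text{ and }r\le s.\tag{3.1}$$
Then $\mathcal{NO}_X$ is universal for Nica covariant representations $\psi$ such that $\sum_p\psi^{(p)}(T_p)=0$ for every null family. Here $\psi^{(p)}(\Theta_{x,y})=\psi(x)\psi(y)^*$. Inside $\mathcal{NO}_X$ we identify $\mathcal K(X_p)$ with $X_pX_p^*$. Nica covariance gives
$$X_p^*X_q\subseteq X_{(p\vee q)-p}\,X_{(p\vee q)-q}^*.\tag{3.2}$$

The following facts are in [SY, Lemma 3.15, Theorem 4.1] and [CLSV, Theorem 4.1, Corollary 4.12].

**(N1)** $A$ embeds in $\mathcal{NO}_X$, and every nonzero ideal invariant under the gauge action of $\mathbb T^k$ meets $A$.

**(N2)** If $\psi$ is an injective Nica covariant representation admitting a gauge action, there is a homomorphism $C^*(\psi)\to\mathcal{NO}_X$ with $\psi(x)\mapsto x$.

**Parts 1 and 2.** For $n\in\mathbb N^F$ and $i\notin F$, the product system axioms and (3.2) give
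$$X_nX_{e_i}\subseteq X_{e_i}X_n,\qquad X_n^*X_{e_i}\subseteq X_{e_i}X_n^*.$$
Hence $B_FY_{F,i}\subseteq Y_{F,i}$. Clearly $Y_{F,i}B_F\subseteq Y_{F,i}$ and $Y_{F,i}^*Y_{F,i}\subseteq B_FAB_F\subseteq B_F$. Since $X_{e_i}=X_{e_i}A\subseteq Y_{F,i}$, the sets $B_F$ and $Y_{F,i}$ generate $B_{F\cup\{i\}}$.

Proposition 2.1, applied with the $i$th coordinate circle, proves part 1. If $F=[k]\setminus\{i\}$, then (N1) verifies condition (i) for the gauge action of $\mathbb T^k$, because $A\subseteq B_F$. This proves part 2.

**Part 4.** We have $X_{e_i}X_{e_i}^*X_{e_i}\subseteq X_{e_i}$, and for $l\ne i$,
$$X_{e_l}X_{e_l}^*X_{e_i}\subseteq X_{e_l}X_{e_i}X_{e_l}^*=X_{e_i}X_{e_l}X_{e_l}^*.$$
So the argument for part 1 applies to $\hat B_F$ and $\hat Y=X_{e_i}\hat B_F$. An approximate identity of $X_{e_i}X_{e_i}^*$ lies in $\hat B_F$ and is an approximate identity of $\hat Y\hat Y^*$. Now apply Proposition 2.1(ii).

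**Part 3, (a) ⇒ (b).** Local convexity gives $X_{e_j}^*I_G^\perp X_{e_j}\subseteq I_G^\perp$ for $j\notin G$. By induction,
$$X_n^*I_G^\perp X_n\subseteq I_G^\perp\qquad\text{if }\operatorname{supp}n\cap G=\emptyset.\tag{3.3}$$
Let $(T_p)_{p\in\mathbb N^F}$ be null for $X^F$, with threshold $s_0\in\mathbb N^F$. We show that it is null for $X$.

Take $r\le s$ in $\mathbb N^k$ with $s\ge s_0$. Write $r=r'+r''$ and $s=s'+s''$ according to $\mathbb N^k=\mathbb N^F\oplus\mathbb N^{[k]\setminus F}$, and put $G=\operatorname{supp}(s'-r')\subseteq F$. Let $x\in X_{r'}$, $y\in X_{r''}$ and $c\in I_{\operatorname{supp}(s-r)}\subseteq I_G$.

By (3.1) for $X^F$, the vector $z=T^{(r')}x$ satisfies $zI_G=0$, so $z^*z\in I_G^\perp$. By (3.3), $y^*z^*zy\in I_G^\perp$. Therefore
$$T^{(r)}(xyc)=zyc=0.$$
If $r'\neq0$, the products $xy$ span a dense subspace of $X_r$, and (3.1) follows. If $r'=0$, then $T^{(r)}=\phi_r(T_0)$, and (3.1) follows by letting $x$ run through an approximate identity of $A$.

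Thus the inclusion of $X^F$ induces a gauge-equivariant surjection $\mathcal{NO}_{X^F}\to B_F$. It is injective on $A$, hence injective by (N1).

**(b) ⇒ (c).** Apply part 2 to $X^{F\cup\{i\}}$.

**(c) ⇒ (b).** By (K2), every nonzero $\mathbb T^k$-invariant ideal of $B_{F\cup\{i\}}$ meets $B_F$, and the intersection is again invariant. By induction on $|F|$, every nonzero invariant ideal of $B_F$ meets $A$. The surjection $B_F\to\mathcal{NO}_{X^F}$ given by (N2) is equivariant and injective on $A$. So it is an isomorphism.

**(b) ⇒ (a) for compact left actions.** Fix a nonempty $G$, an index $j\notin G$ and $a\in I_G^\perp$. Let $1_G=\sum_{l\in G}e_l$. Put $T_p=(-1)^{|p|}\phi_p(a)$ for $p\le1_G$, where $|p|=\sum_lp_l$, and put $T_p=0$ otherwise.

For $0\ne r\in\mathbb N^G$ the signs cancel, so $T^{(r)}=0$. Also $T^{(0)}=a$ annihilates $I_G$. Hence the family is null for $X^G$, with $s_0=1_G$. By (b), $\sum_pT_p=0$ in $\mathcal{NO}_X$.

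For $0\ne p\le1_G$ we have $I_GX_p=0$, so (3.2) gives
$$X_p^*X_{e_j}I_G\subseteq X_{e_j}X_p^*I_G=0.$$
Multiplying $\sum_pT_p=0$ on the right by $X_{e_j}I_G$ therefore leaves $aX_{e_j}I_G=0$. ∎

## 4. Proof of Theorem B

Here $A=c_0(\Lambda^0)$, $X_n=\overline{\operatorname{span}}\{s_\lambda:d(\lambda)=n\}$ and $\mathcal{NO}_X=C^*(\Lambda)$ [SY, Proposition 5.4]. The projections $s_\lambda s_\lambda^*$ are nonzero and commute [RSY]. For finite $E\subseteq v\Lambda$,
$$\Delta_v^E=0\iff E\text{ is exhaustive in }\Lambda.\tag{4.1}$$
One direction is the Cuntz–Krieger relation. For the other, if $\tau\in v\Lambda$ has no common extension with any member of $E$, then $\Delta_v^Es_\tau=s_\tau\ne0$.

We use two facts about relative Cuntz–Krieger algebras $C^*(\Sigma;\mathcal E)$ [SWW, Theorems 3.15 and 4.6].

**(R1)** A gauge-equivariant homomorphism on $C^*(\Sigma;\mathcal E)$ is injective if it kills no vertex projection and no $\Delta_v^E$ with $E\in\mathrm{FE}(\Sigma)\setminus\mathcal E$.

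**(R2)** Every gauge-invariant ideal is generated by the projections $\Delta_v^E$ that it contains, where $E\subseteq v\Sigma$ is finite and possibly empty.

**Part 1.** Minimal common extensions of paths in $\Lambda_F$ lie in $\Lambda_F$. Hence there is an equivariant surjection $C^*(\Lambda_F;\mathcal E_F)\to B_F$. It is injective by (R1) and (4.1). Now apply Theorem A(2).

**Part 2.** Write $Y=Y_{F,i}$ and $J=J_{F,i}$. The projections $p_S=\sum_{e\in S}s_es_e^*$, for finite $S\subseteq\Lambda^{e_i}$, form an approximate identity of $YY^*$. For finite $E\subseteq v\Lambda_F$ we have $\Delta_v^Ep_S\in YY^*$, and
$$\Delta_v^E-\Delta_v^Ep_S=\Delta_v^{E\cup vS}$$
is a projection. So $\Delta_v^E\in J$ if and only if this projection is zero for some $S$. By (4.1), this happens exactly when some $E\cup vS$ is exhaustive in $\Lambda$.

It remains to reduce to sets of edges, which we do as in [RSY, Appendix C] and [F1, Appendix A]. Let $J'$ be the ideal of $B_F$ generated by those $\Delta_v^E\in J$ for which $E$ consists of edges. As $J$ is gauge-invariant, by (R2) it suffices to show that $\Delta_v^E\in J$ implies $\Delta_v^E\in J'$ for all finite $E\subseteq v\Lambda_F$.

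We use induction on $|\bigvee d(E)|$. The cases $E=\emptyset$ and $v\in E$ are immediate. Otherwise, let $E_1$ be the set of edges that are initial segments of members of $E$. Then $\Delta_v^{E_1}\le\Delta_v^E$, so $\Delta_v^{E_1}\in J'$.

For $e\in E_1$, let $E_e=\{\mu:e\mu\in\mathrm{MCE}(e,\lambda)\text{ for some }\lambda\in E\}$. The Toeplitz–Cuntz–Krieger relations give
$$\Delta_v^Es_e=s_e\Delta_{s(e)}^{E_e}.$$
Hence $\Delta_{s(e)}^{E_e}\in J$. Since $\bigvee d(E_e)\le\bigvee d(E)-d(e)$, the inductive hypothesis gives $\Delta_{s(e)}^{E_e}\in J'$. So $\Delta_v^Es_e\in J'$ for all $e\in E_1$. Modulo $J'$, it follows that $\Delta_v^E\equiv\Delta_v^E\Delta_v^{E_1}\equiv0$.

**Part 3.** The first assertion follows from part 1 and (4.1). For the second, $I_G^\perp$ is spanned by the vertices receiving an edge with colour in $G$, and $I_G$ by the remaining vertices. So $I_G^\perp X_{e_j}I_G=0$ says that, for each $\mu\in\Lambda^{e_j}$, if $r(\mu)$ receives an edge with colour in $G$, then so does $s(\mu)$. For singletons $G$ this is local convexity of $\Lambda$, and the singleton case implies the general one.

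**Part 4.** This is Theorem A(4), once we choose the right base algebra. Let $D$ be the commutative algebra in the statement. The algebra $\hat A$ also contains the off-diagonal elements $s_es_f^*$, so we repeat the argument with $D$ in its place.

For edges $e,f$ we have
$$s_fs_f^*s_e=s_e\sum_{e\mu\in\mathrm{MCE}(e,f)}s_\mu s_\mu^*,$$
and each $\mu$ here is an edge or a vertex. Hence $DX_{e_i}\subseteq X_{e_i}D$. So Proposition 2.1 applies to $B=C^*(D,B_F)$ and $Y=X_{e_i}B$, which together generate $C^*(D,B_{F\cup\{i\}})$. Condition (ii) holds because $p_S\in D$. Adding the colours one at a time leads from $D$ to $C^*(\Lambda)$. ∎

**Examples.** Let a 2-graph consist of two edges $\lambda,\mu$ of colours $1,2$, with common range $v$ and distinct sources different from $v$. This is Fletcher's example with no canonical map $C^*(\Lambda_{\{1\}})\to C^*(\Lambda)$. Here $B_{\{1\}}=\mathcal TC^*(\Lambda_{\{1\}})$, and the Katsura ideal of $Y_{\{1\},2}$ is generated by $s_v-s_\lambda s_\lambda^*$.

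If instead $v$ receives infinitely many edges of each colour and no other vertex receives any, then condition (b) of Theorem A(3) holds but (a) fails. So the compactness hypothesis is needed for (b) ⇒ (a).

## 5. Proof of Theorem C

We construct a 2-graph with an involution that fixes every vertex but acts nontrivially on $K_0$. The involution then supplies the factorisation rules for a third colour.

We use Pimsner's theorem [Pi, §4] in the following form.

**(P)** Let $Y$ be a full correspondence over a separable unital algebra $B$, with unital injective left action. Suppose that $\sum_{j=1}^m\Theta_{y_j,y_j}=1$, and define $\rho:B\to M_m(B)$ by $\rho(b)=(\langle y_j,by_l\rangle)_{j,l}$. The kernel $\mathcal I$ of $\mathcal T_Y\to\mathcal O_Y$ is generated by $q=1-\sum_jy_jy_j^*$. The inclusion $B\to\mathcal T_Y$ and the map $B\to\mathcal I$, $b\mapsto qb$, induce isomorphisms in K-theory. Under them, $\mathcal I\subseteq\mathcal T_Y$ induces $1-\rho_*$. Hence there are exact sequences
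$$0\to\operatorname{coker}\big(1-\rho_*\,|\,K_n(B)\big)\to K_n(\mathcal O_Y)\to\ker\big(1-\rho_*\,|\,K_{n-1}(B)\big)\to0,$$
natural for automorphisms of $(B,Y)$.

### 5.1. A 2-graph with an involution

Put
$$P=\begin{pmatrix}1&1\\1&1\end{pmatrix},\qquad Q=\begin{pmatrix}1&0\\0&0\end{pmatrix},$$
$$M_1=1+2P=\begin{pmatrix}3&2\\2&3\end{pmatrix},\quad M_2=1+4P=\begin{pmatrix}5&4\\4&5\end{pmatrix},\quad L_1=1,\quad L_2=1+2Q.$$
The entries of $M_l-L_l$ are even and nonnegative. Take two vertices. For each colour $l\in\{1,2\}$ and each pair of vertices $v,w$, take $M_l(v,w)$ edges of colour $l$ from $w$ to $v$. Choose an involution $\alpha$ of these edges with exactly $L_l(v,w)$ fixed points.

Consider the paths from $w$ to $v$ with colour sequence $(1,2)$, and those with colour sequence $(2,1)$. These two sets have the same size, since $M_1M_2=M_2M_1$. They have the same number of $\alpha$-fixed points, since $L_1L_2=L_2L_1$. Hence there is an $\alpha$-equivariant bijection between them.

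Choose such a bijection for each $v,w$. In rank two, any choice of bijections defines factorisation rules [KP, §6]. We obtain a 2-graph $\Gamma$ with an involutive automorphism $\alpha$ that fixes both vertices. Write $C=C^*(\Gamma)$, and also write $\alpha$ for the induced automorphisms of $C$ and $\mathcal TC^*(\Gamma)$.

### 5.2. Two Cuntz–Pimsner steps

We compute $K_*(C\rtimes H)$ for $H$ trivial and for $H=\langle\alpha\rangle\cong\mathbb Z/2$.

- If $H=\mathbb Z/2$, let $R=\mathbb Z[\sigma]/(\sigma^2-1)$, and let $U$ be the unitary implementing $\alpha$. Let $\sigma$ act on K-theory through the dual automorphism $\hat\alpha:U\mapsto-U$.
- If $H$ is trivial, let $R=\mathbb Z$, $\sigma=1$ and $U=1$.

In both cases put $\nu=1+\sigma$ and $\varepsilon=1-\sigma$, so that $\nu\varepsilon=0$. Define commuting endomorphisms of $R^2$ by
$$T_1=\nu P,\qquad T_2=2\nu P+\varepsilon Q.$$
The next lemma is an equivariant form of the two-step computation in [Dea, HNS].

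**Lemma 5.1.** *There are exact sequences of $R$-modules*
$$0\to\operatorname{coker}(T_2\,|\operatorname{coker}T_1)\to K_0(C\rtimes H)\to\ker(T_2\,|\ker T_1)\to0,$$
$$0\to\operatorname{coker}(T_2\,|\ker T_1)\to K_1(C\rtimes H)\to\ker(T_2\,|\operatorname{coker}T_1)\to0.$$
*If $H$ is trivial, then $\alpha_*$ acts on these sequences and is the identity on their outer terms.*

*Proof.* Work in $\mathcal TC^*(\Gamma)\rtimes H$, with generators $t_\lambda$ and $U$. Let
$$D=C^*(t_v,U:v\in\Gamma^0)\cong\mathbb C^2\otimes C^*(H),\qquad Z=\sum_{e\in\Gamma^{e_1}}t_eD,\qquad\mathcal T=C^*(D,Z).$$
Put $p_l=\sum_{e\in\Gamma^{e_l}}t_et_e^*$. This projection commutes with $D$. It also commutes with $t_f$ for every edge $f$ of the other colour, since
$$p_lt_f=\sum_{g\in s(f)\Gamma^{e_l}}t_{fg}t_g^*=t_fp_l.$$

Put $q=1-p_1$. Then $qZ=0$, and $d\mapsto qd$ is injective on $D$ because each $qt_v\ne0$. So $D\cap ZZ^*=0$, and $\mathcal T\cong\mathcal T_Z$ by Proposition 2.1.

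Let $B$ be the image of $\mathcal T$ in $C\rtimes H$. In this quotient $D$ embeds and $p_1=p_2=1$. Proposition 2.1(ii) gives
$$B\cong\mathcal O_Z,\qquad C\rtimes H\cong\mathcal O_Y,\quad\text{where } Y=\sum_{f\in\Gamma^{e_2}}s_fB.$$

We have $K_1(D)=0$ and $K_0(D)=R^2$, with $R$-basis $\delta_v=[t_v(1+U)/2]$. Define $\rho_l(d)=(t_e^*dt_f)_{e,f\in\Gamma^{e_l}}$ for $d\in D$. We claim that
$$\rho_{l*}=L_l+\nu\,\frac{M_l-L_l}2=1+T_l\quad\text{on }K_0(D).\tag{5.1}$$
All the matrices are symmetric, so transposes play no role. For trivial $H$, the claim is just $\rho_{l*}=M_l$.

For $H=\mathbb Z/2$, the map $\rho_l$ commutes with $\hat\alpha$, so $\rho_{l*}$ is $R$-linear. The matrix $\rho_l(t_v(1+U)/2)$ is block diagonal over the $\alpha$-orbits in $v\Gamma^{e_l}$. A fixed edge with source $w$ contributes $t_w(1+U)/2$, of class $\delta_w$. An exchanged pair with source $w$ contributes
$$\frac{t_w}2\begin{pmatrix}1&U\\U&1\end{pmatrix},$$
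which is equivalent to $t_w$ and has class $\nu\delta_w$. This proves (5.1).

By (P), the extension
$$0\to\mathcal I\to\mathcal T\to B\to0\tag{5.2}$$
now gives $K_0(B)=\operatorname{coker}T_1$ and $K_1(B)=\ker T_1$.

Since $p_2$ commutes with $\mathcal T$, the formula for $\rho_2$ defines a homomorphism on all of $\mathcal T$. Its entries lie in $\mathcal T$: for edges $f,f'$ of colour 2 and $e$ of colour 1, the element $t_f^*t_et_{f'}$ is either zero or $t_{e'}$ for an edge $e'$ of colour 1. Moreover, $\rho_2(qd)=q\rho_2(d)$ entrywise for $d\in D$.

So $\rho_2$ is a morphism from (5.2) to a matrix amplification of (5.2). It induces $1+T_2$ on both $K_0(\mathcal I)\cong R^2$ and $K_0(\mathcal T)\cong R^2$. On $B$ it is the map $\rho$ associated with $Y$ in (P). By naturality of the six-term sequence, $\rho_*-1$ acts as $T_2$ on both $K_0(B)$ and $K_1(B)$. Applying (P) to $Y$ gives the two exact sequences.

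Finally, $\hat\alpha$ preserves $(D,Z)$ and $(B,Y)$, so the sequences are $R$-linear. For trivial $H$, the automorphism $\alpha$ preserves these pairs and fixes $D$ pointwise. It therefore acts trivially on $K_*(B)$, which gives the last assertion. ∎

### 5.3. The involution acts nontrivially on $K_0$

**Lemma 5.2.** $K_0(C\rtimes_\alpha\mathbb Z)\cong\mathbb Z^4$.

*Proof.* Take $H=\mathbb Z/2$. Let $\mathbb Z_\pm$ denote $\mathbb Z$ with $\sigma$ acting as $\pm1$. In $R$, the annihilator of $\nu$ is $\varepsilon R$ and the annihilator of $\varepsilon$ is $\nu R$. Also
$$\nu R\cong R/\varepsilon R\cong\mathbb Z_+,\qquad\varepsilon R\cong R/\nu R\cong\mathbb Z_-.$$
We have
$$\operatorname{coker}T_1=R^2/\nu R(1,1),\qquad\ker T_1=\{(x,y):x+y\in\varepsilon R\}.$$
Since $T_2=2T_1+\varepsilon Q$, it acts on both modules by $(x,y)\mapsto(\varepsilon x,0)$. The four outer terms in Lemma 5.1 are therefore as follows.

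- $\operatorname{coker}(T_2\,|\operatorname{coker}T_1)=R^2/(\nu R(1,1)+\varepsilon R(1,0))\cong\mathbb Z_-\oplus\mathbb Z_+$, because $(1,1)$ and $(1,0)$ form a basis of $R^2$.
- $\ker(T_2\,|\ker T_1)=\{(x,y):x\in\nu R,\ x+y\in\varepsilon R\}\cong\mathbb Z_+\oplus\mathbb Z_-$.
- $\operatorname{coker}(T_2\,|\ker T_1)=\{(x,y):x+y\in\varepsilon R\}/\varepsilon R(1,0)\cong R$, via $(x,y)\mapsto y$.
- $\ker(T_2\,|\operatorname{coker}T_1)=\{(x,y):x\in\nu R\}/\nu R(1,1)\cong R$, via $(x,y)\mapsto y-x$.

Hence $K_1(C\rtimes H)\cong R^2$ as an $R$-module. The group $K_0(C\rtimes H)$ is free abelian of rank 4. Tensoring with $\mathbb Q$ shows that its $\sigma$-fixed subgroup has rank 2.

Since $\alpha^2=\mathrm{id}$, the algebra $C\rtimes_\alpha\mathbb Z$ is isomorphic to the mapping torus of $\hat\alpha$ on $C\rtimes H$ [Bl, Proposition 10.3.2]. The isomorphism sends $C$ to constant functions and the implementing unitary to $t\mapsto e^{\pi it}U$. The mapping torus sequence [Bl, §§10.4, 10.7] gives
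$$0\to\operatorname{coker}\big(\varepsilon\,|\,K_1(C\rtimes H)\big)\to K_0(C\rtimes_\alpha\mathbb Z)\to\ker\big(\varepsilon\,|\,K_0(C\rtimes H)\big)\to0.$$
Both outer groups are $\mathbb Z^2$. ∎

**Proposition 5.3.** *There is a decomposition $K_0(C)=(\mathbb Z/2)[1]\oplus\mathbb Z\eta\oplus\mathbb Z\xi$ in which*
$$\alpha_*[1]=[1],\qquad\alpha_*\eta=\eta,\qquad\alpha_*\xi=\xi+[1].$$

*Proof.* For trivial $H$ we have $T_1=2P$ and $T_2=2T_1$. Lemma 5.1 gives
$$0\to\mathbb Z^2/\mathbb Z(2,2)\to K_0(C)\to\mathbb Z\to0.$$
The class of $(1,1)$ is $[1]$. Let $\eta$ be the class of $(1,0)$, and let $\xi$ lift a generator of $\mathbb Z$. This gives the decomposition.

By Lemma 5.1, $\alpha_*$ fixes $[1]$ and $\eta$, and $h=\alpha_*\xi-\xi$ lies in the subgroup they generate. Since $\alpha^2=\mathrm{id}$, we get $2h=0$. So $h=0$ or $h=[1]$.

If $h=0$, then $\alpha_*=\mathrm{id}$ on $K_0(C)$. The Pimsner–Voiculescu sequence would then embed $K_0(C)$ in $K_0(C\rtimes_\alpha\mathbb Z)$. This is impossible, because $K_0(C)$ has torsion and, by Lemma 5.2, $K_0(C\rtimes_\alpha\mathbb Z)$ does not. ∎

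### 5.4. Adding a third colour

Let $\beta=(\beta_1,\dots,\beta_m)$ with each $\beta_j\in\{\mathrm{id},\alpha\}$. For a word $g=j_1\cdots j_n$ in the letters $1,\dots,m$, put $\beta_g=\beta_{j_1}\circ\dots\circ\beta_{j_n}$. Let $\Gamma[\beta]$ consist of the pairs $(\lambda,g)$ with $\lambda\in\Gamma$. Give $(\lambda,g)$ the range and source of $\lambda$ and the degree $(d(\lambda),|g|)$, and define
$$(\lambda,g)(\mu,h)=(\lambda\,\beta_g(\mu),\,gh).$$
Unique factorisation of paths in $\Gamma$ and of words shows that $\Gamma[\beta]$ is a 3-graph. Its adjacency matrices are $M_1$, $M_2$ and $M_3=m\cdot1$. So **its skeleton depends only on $m$**.

By Theorems A and B, $C^*(\Gamma[\beta])$ is the Cuntz–Pimsner algebra of $\sum_jS_jC$ over $C$, where $S_j=\sum_vs_{(v,j)}$. The $S_j$ are isometries satisfying
$$\sum_jS_jS_j^*=1,\qquad S_jc=\beta_j(c)S_j\quad(c\in C).$$
Since $\beta_j^{-1}=\beta_j$, the map in (P) is
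$$\rho_*=\beta_{1*}+\dots+\beta_{m*}.\tag{5.3}$$

**Proof of Theorem C(1).** Take $m=1$. Then $C^*(\Gamma[\alpha])\cong C\rtimes_\alpha\mathbb Z$, which has $K_0\cong\mathbb Z^4$ by Lemma 5.2.

On the other hand, $C^*(\Gamma[\mathrm{id}])\cong C\otimes C(\mathbb T)$, which has $K_0\cong K_0(C)\oplus K_1(C)$. By [Ev, Proposition 3.16], $K_1(C)$ is the first Koszul homology group of the pair $(1-M_1^t,1-M_2^t)=(-2P,-4P)$ on $\mathbb Z^2$. An integral change of basis replaces this pair by $(2P,0)$, so
$$K_1(C)\cong\ker2P\oplus\operatorname{coker}2P\cong\mathbb Z^2\oplus\mathbb Z/2.$$
With Proposition 5.3, this gives $K_0(C^*(\Gamma[\mathrm{id}]))\cong\mathbb Z^4\oplus(\mathbb Z/2)^2$.

For a row-finite $k$-graph without sources, $H_*(\mathcal G_\Lambda)$ is the Koszul homology of the commuting matrices $1-M_l^t$ on $\mathbb Z\Lambda^0$ [FKPS, Proposition 7.6]. Thus $H_0(\mathcal G_{\Gamma[\alpha]})=\mathbb Z^2/\mathbb Z(2,2)$. This group has torsion, so it does not embed in $\mathbb Z^4$. ∎

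**Proof of Theorem C(2).** First let $k=3$, and put
$$\Lambda=\Gamma[\mathrm{id},\mathrm{id},\alpha],\qquad\Lambda'=\Gamma[\mathrm{id},\mathrm{id},\mathrm{id}].$$

*K-theory of $\Lambda$.* By (5.3), $1-\rho_*=-(1+\alpha_*)$. By (P) and Proposition 5.3, $K_0(C^*(\Lambda))$ contains
$$K_0(C)/(1+\alpha_*)K_0(C)=K_0(C)/\langle2\eta,\ 2\xi+[1]\rangle\cong\mathbb Z/2\oplus\mathbb Z/4.$$

*K-theory of $\Lambda'$.* This graph is the product of $\Gamma$ with the graph having one vertex and three loops. So $C^*(\Lambda')\cong C\otimes\mathcal O_3$ [KP, Corollary 3.5]. The universal coefficient theorem gives $KK(\mathcal O_3,\mathcal O_3)\cong\mathbb Z/2$. Hence twice the identity of $C\otimes\mathcal O_3$ is zero in $KK$, and $2K_*(C^*(\Lambda'))=0$.

*Homology.* Each of the operators defining a Koszul complex acts as zero on its homology. Since $1-M_3^t=-2$, we get $2H_*(\mathcal G_\Lambda)=0$.

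*Simplicity and pure infiniteness.* The following argument applies to both graphs. They are cofinal because $M_1$ has positive entries. The matrix counting paths of degree $n$ is $M^n=3^{n_3}M_1^{n_1}M_2^{n_2}$. In each row, the sum of the entries is $3^{n_3}5^{n_1}9^{n_2}$, and the diagonal entry minus the other entry is $3^{n_3}$. So either row of $M^n$ determines $n$.

Suppose that the shifts by $n$ and $n'$ agree on all infinite paths with range $v$. Counting the preimages of one infinite path with range $w$ gives $M^n(v,w)=M^{n'}(v,w)$ for each $w$. Hence $n=n'$.

So the graphs have no local periodicity. By [RS, §3], they are aperiodic and their algebras are simple. Every vertex lies on a loop with an entrance, so the algebras are purely infinite [Si, Proposition 8.8]. They are unital, separable and nuclear [KP, Theorem 5.5], and so are Kirchberg algebras.

*Higher rank.* For $k>3$, take the product of each graph with $k-3$ copies of the graph having one vertex and five loops. This tensors the algebras with copies of $\mathcal O_5$, so they remain Kirchberg algebras. The arguments for $2K_*(C^*(\Lambda'))=0$ and $2H_*(\mathcal G_\Lambda)=0$ are unchanged.

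All the K-groups involved are finitely generated, by (P). If a finitely generated abelian group $W$ has an element of order 4, then so does $W\otimes\mathbb Z/4$. The Künneth theorem embeds $K_0(\,\cdot\,)\otimes\mathbb Z/4$ in $K_0(\,\cdot\otimes\mathcal O_5)$. So an element of order 4 persists at each step. ∎
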